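\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\K}{\mathbb K}\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ini}{in}\DeclareMathOperator{\cpl}{cpl}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Monomial-Divisor Mirror Map\\ as an Embedding of Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aspinwall, Greene and Morrison identified the toric divisor classes on a Calabi--Yau hypersurface with the polynomial first-order deformations of its Batyrev mirror. They conjectured that this identification is the differential of an embedding of moduli spaces. We prove that, for every reflexive polyhedron of dimension at least three, a neighborhood of the large radius limit in the toric K\"ahler moduli space embeds in an analytic partial compactification of the polynomial moduli space of the mirror. The automorphism group of the a mbient toric variety need not be reductive. The conjecture needs one correction: one must divide only by the ambient automorphisms that act trivially on numerical divisor classes. We compute the local degree of the mirror map when this correction is not made.
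\end{abstract}

\section{Simplified moduli spaces}

Batyrev \cite{Bat} attaches to a reflexive polyhedron two families of Calabi--Y au hypersurfaces $X\subset V$ and $Y\subset W$ in toric varieties. Aspinwall, Greene and Morrison \cite{AGM} observed that the same lattice points label the toric divisors on $X$ and the monomials in a normal form for the equation of $Y$. The coefficients of this normal form, up to rescaling, make up a torus $\T$, the \emph{simplified moduli space}. There is a rational map $\phi$ from $\T$ to the space of hypersurfaces modulo $\Aut(W)$. The main theorem of \cite{AGM} assumes that $\phi$ is dominant and generically finite, and obtains from its differential at a general point an isomorphism
\[H^{1,1}_{\rm toric}(X)\cong H^{d-1,1}_{\rm poly}(Y),\qquad d=\dim Y,\]
the \emph{monomial-divisor mirror map}. Conjecture~1 of \cite{AGM} asks for more: near the large radius limit, this isomorphism should come from an isomorphism of the toric K\"ahler moduli space of $X$ onto an open part of the moduli space of the hypersurfaces $Y$.

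Cox and Katz \cite[\S6.1]{CK} removed the hypothesis of the theorem by showing that $\phi$ is generically \'etale. Mavlyutov \cite{Mav} described the remaining, non-polynomial, first-order deformations. The mirror theorems of Givental \cite{Giv} and Iritani \cite{Iri}, and the homological mirror theorem of \cite{GHHPS}, compare $X$ with the family of equations parametrized by their coefficients. As far as we know, these results leave open whether different points of $\T$ near the limit give different varieties. Globally they do not: a general plane cubic, for instance, can be put in Hesse form with respect to four different triangles.

When $\Aut(W)$ is reductive, the question can be approached through Luna's slice theorem \cite{Luna} at the toric boundary. In general that method is not available. On $\PP(1,1,1,1,2)$, the polynomial $x_1x_2x_3x_4y+\epsilon x_3x_4y^2$ is fixed by the substitution $y\mapsto-y-x_1x_2/\epsilon$. Thus equations arbitrarily close to the toric boundary can be related by automorphisms that are unbounded modulo the torus.

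In this note we determine all identifications near the large radius limit points, for every reflexive polyhedron. They are exactly those given by symmetries of the polyhedron (Theorem~\ref{main}). The main step is to show that near a limit point, an unbounded substitution like the one above can occur only as an automorphism of the hypersurface itself. For $d\ge3$ the result also holds for abstract isomorphisms preserving a general toric polarization (Theorem~\ref{abstract}). We deduce the embedding predicted in \cite{AGM}, after correcting the group by which one divides (Theorem~\ref{mirror}). The partial compactification we use is analytic, and we do not prove that it is algebraic.

\section{Roots}

Let $M$ and $N$ be dual lattices of rank $n=d+1\ge3$. Let $P\subset M_\R$ be a reflexive polyhedron with polar $P^\circ\subset N_\R$. Write $\Upsilon\subset P$ and $\Xi\subset P^\circ$ for the sets of nonzero lattice points that are not interior to a facet. Write $R$ for the set of lattice points interior to facets of $P^\circ$, the \emph{roots}.

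Choose projective simplicial fans $\Delta^\circ$ and $\Delta$, refining the fans over the faces of $P$ and $P^\circ$, whose rays are generated by $\Upsilon$ and $\Xi$. They define $W$ and $V$. (Rays through the interiors of facets give divisors that miss the hypersurfaces, and we omit them.) We keep $W$ fixed, and $\Delta,\Delta'$ will denote any two choices of the second fan.

The homogeneous coordinate ring $\C[x_w:w\in\Upsilon]$ of $W$ is graded by $\Cl(W)=\Z^\Upsilon/N$. The characters of the torus $T\subset W$ are $\chi^b=\prod x_w^{\langle b,w\rangle}$ for $b\in N$. We put $\xi=\prod x_w$. The definition of the polar polyhedron gives
\begin{equation}\label{root}
b\ne0\text{ and }x_w\chi^b\text{ is a polynomial}\quad\Longrightarrow\quad b\in R .
\end{equation}
Each root arises in this way for exactly one $w$. Intersecting divisor classes with a power of an ample class gives every variable a positive \emph{weight} $|w|$. A monomial which has the degree of $x_w$, and is not itself a variable, involves only variables of smaller weight.

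Let $G=\Aut(W)$. By Cox \cite{Cox}, its identity component $G^0$ is the image of the group of degree-preserving automorphisms of the coordinate ring. Its Lie algebra is spanned by that of $T$ and by the fields $x_w\chi^m\partial/\partial x_w$ of the roots $m$. Moreover $G=G^0\cdot\Aut(\Delta^\circ)$. For a group $G^0\subset H\subset G$ we put
\[\Gamma_H=H\cap\Aut(\Delta^\circ).\]
This is a finite group of symmetries of $P$, and $H=G^0\Gamma_H$. It contains all permutations of variables of equal degree.

For $c\in(\C^*)^\Xi$ put
\[F_c=1+\sum_{a\in\Xi}c_a\chi^a,\qquad f_c=\xi F_c,\qquad Y_c=\{f_c=0\}\subset W .\]
Up to translation by $T$, the hypersurface $Y_c$ depends only on the image of $c$ in
\[\T=(\C^*)^\Xi/T=A\otimes\C^*,\qquad A=\Z^\Xi/M .\]
We denote this image by $c$ as well. Here $A$ is the group of toric divisor classes on $X$, and $A\otimes\C=H^{1,1}_{\rm toric}(X)$ \cite[\S2]{AGM}. The cone $\cpl(\Delta)\subset A\otimes\R$ of convex piecewise linear functions on $\Delta$ defines an affine toric variety $S_\Delta\supset\T$. Its fixed point $p_\Delta$ is the \emph{limit point} of $\Delta$.

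An anticanonical hypersurface is \emph{nondegenerate} if it meets all torus orbits transversally. Let $\cU\subset|-K_W|$ be the union of the $G$-translates of the set of nondegenerate hypersurfaces.

We use the following facts from \cite[Ch.~10, \S1]{GKZ}. The Newton polytope of the principal determinant of $\Xi\cup\{0\}$ is the secondary polytope. Its face polynomials are products of powers of the principal determinants of the cells of the corresponding subdivisions. Hence, after division by a monomial, it is a regular function on $S_\Delta$ that does not vanish at $p_\Delta$. Let $S^\circ_\Delta$ be its nonvanishing locus. Then $Y_c$ is nondegenerate for $c\in S^\circ_\Delta\cap\T$. At a boundary point of $S^\circ_\Delta$, the limiting polynomials on all cells of the subdivision are nondegenerate.

The first lemma is the dominance property of \cite{CK}, in the form we need.

\begin{lemma}\label{etale}
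For every $c\in\T$ near $p_\Delta$, sending the divisor of $a\in\Xi$ to $c_a\xi\chi^a$ defines an isomorphism $H^{1,1}_{\rm toric}(X)\to H^{d-1,1}_{\rm poly}(Y_c)$.
\end{lemma}

\begin{proof}
Since $H^1(W,T_W\otimes K_W)=H^{n-1,1}(W)=0$, the target is the quotient of $H^0(-K_W)$ by $f_c$ and its derivatives along the Lie algebra of $G$. The torus derivatives impose the relations coming from $M$. The coefficient of $\xi\chi^m$, $m\in R$, in the derivative along a root $m'$ is $1$ if $m=m'$. Otherwise it is a constant multiple of $c_{m-m'}$, or zero if $m-m'\notin\Xi$. The determinant of this matrix is a $T$-invariant polynomial in $c$ with constant term $1$. Every nonconstant invariant monomial vanishes at $p_\Delta$, so the determinant is nonzero nearby. The root derivatives and $f_c$ therefore span a complement to the monomials indexed by $\Xi$.
\end{proof}

\section{Valuations}

We study the limit along arcs. Let $\K$ be the completion of the field of complex Puiseux series. It is algebraically closed, with value group $\Q$ and residue field $\C$. A real valuation $\nu$ extending $\val$, on the function field of $T$ or of a subvariety of $T$, has a tropicalization $u=\trop\nu\in M_\R$, defined by $\nu(\chi^b)=\langle b,u\rangle$. For $u\in M_\R$ let $\nu_u$ be the Gauss valuation
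\[\nu_u\Big(\sum t_b\chi^b\Big)=\min_b\big(\val t_b+\langle b,u\rangle\big).\]
To evaluate a valuation on homogeneous polynomials, we choose $\tilde u\in\R^\Upsilon$ with $\sum\tilde u_ww=u$ and set $\nu(x_w)=\tilde u_w$.

For $F=\sum c_a\chi^a$ with coefficients in $\K$, put
\[\ell_a(u)=\val c_a+\langle a,u\rangle,\qquad \ell=\min_a\ell_a,\qquad Q=\{u:\ell(u)\ge0\}.\]
The initial form $\ini_uF\in\C[N]$ consists of the terms that attain the minimum, with their leading coefficients. Call $F$ \emph{tame} if it is nondegenerate with Newton polytope $P^\circ$, if $\max\ell=0$, and if every $\ini_uF$ defines a smooth or empty hypersurface in $T$. We need two examples.
\begin{itemize}
\item If $F$ has integral coefficients and nondegenerate reduction, then $F$ is tame and $Q=\{0\}$.
\item If $c\in(\K^*)^\Xi$ specializes to a point of $S_\Delta^\circ$, then $F_c$ is tame, and $Q$ is a point only if $c$ specializes into $\T$. If $c$ specializes to $p_\Delta$, then $Q$ has normal fan $\Delta$. It then has one facet $Q_a=Q\cap\{\ell_a=0\}$ for each $a\in\Xi$.
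\end{itemize}

Our tool is the valuation of a differential form, used to define the essential skeleton by Kontsevich--Soibelman \cite{KS} and Musta\c t\u a--Nicaise \cite{MN}. We need only an elementary case. Call a valuation $\nu$ of a function field over $\K$ \emph{monomial} if there are a transcendence basis $z_1,\dots,z_e$ and a vector $u\in\R^e$ with the following property. Every element is a quotient of series $\sum t_bz^b$ with $\val t_b+\langle b,u\rangle\to\infty$, and the value of such a series is the minimum of these numbers. Set $\nu(\varphi\, d\log z_1\wedge\dots\wedge d\log z_e)=\nu(\varphi)$. Termwise differentiation and the Jacobian criterion give
\begin{equation}\label{jac}
\nu(d\log\varphi_1\wedge\dots\wedge d\log\varphi_e)\ge0,
\end{equation}
with equality exactly when the initial forms of the $\varphi_i$ are algebraically independent. In particular, the value of a form does not depend on the choice of the $z_i$.

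Let $\Omega$ be the invariant volume form of $T$, and let $\omega$ be the residue of $\Omega/F$ on $Y=\{F=0\}$.

\begin{lemma}\label{skel}
Let $F$ be tame.
\begin{enumerate}
\item If $\nu$ is a monomial valuation of $\K(T)$ and $u=\trop\nu$, then $\nu(\Omega/F)\ge0$. Equality holds for $\nu_u$ with $u\in Q$. Conversely, equality implies that $u\in Q$ and that one of the following holds:
\begin{itemize}
\item[(i)] $\nu=\nu_u$;
\item[(ii)] $\nu(F)>0$, some basis of characters $z_0,\dots,z_d$ has $\nu(z_0\partial F/\partial z_0)=0$, and for every such basis $F,z_1,\dots,z_d$ have algebraically independent initial forms.
\end{itemize}
\item If $\nu$ is a monomial valuation of $\K(Y)$, then $\nu(\omega)\ge0$. Equality implies that $\trop\nu\in Q$ and that $d$ characters have algebraically independent initial forms.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu(F)=\ell(u)$, then $\nu(\Omega/F)=\nu(\Omega)-\ell(u)\ge0$. Equality means that $u\in Q$ and that a basis of characters has independent initial forms, so that $\nu=\nu_u$.

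In the remaining cases, including part 2, the initial forms of the characters satisfy the equation $\ini_uF=0$. This hypersurface is smooth, so $\nu(z_0\partial F/\partial z_0)=\ell(u)$ for some basis. Up to sign,
\[\frac\Omega F=\frac{d\log F\wedge d\log z_1\wedge\dots\wedge d\log z_d}{z_0\,\partial F/\partial z_0},\qquad
\omega=\frac{d\log z_1\wedge\dots\wedge d\log z_d}{z_0\,\partial F/\partial z_0}.\]
Now apply \eqref{jac} and $\ell(u)\le0$.
\end{proof}

By a second \emph{coordinate system} we mean the images $x'_w$ of the $x_w$ under a degree-preserving automorphism over $\K$. Primes will denote objects defined in terms of $x'$. Suppose that one hypersurface has tame equations $F$ and $F'$ in the two systems. The forms $\Omega/F$ and $\Omega'/F'$ have the same divisor on $W$, so they differ by a constant. By Lemma~\ref{skel} both have minimum value $0$, so this constant is a unit. Therefore
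\begin{equation}\label{same}
\nu(\Omega/F)=\nu(\Omega'/F'),\qquad \nu(\omega)=\nu(\omega')
\end{equation}
for all monomial valuations of the respective fields.

\begin{proposition}\label{proper}
The group $G$ acts properly on $\cU$. If a sequence $c_i\in\T$ converges to a point of $S^\circ_\Delta\setminus\T$, then no sequence of translates $g_iY_{c_i}$ converges in $\cU$.
\end{proposition}

\begin{proof}
Suppose, in the situation above, that $F'$ has nondegenerate reduction. Take a rational point $u\in Q$, and rescale the $x_w$ so that $u=0$. By \eqref{same} and Lemma~\ref{skel}, $\trop'\nu_0\in Q'=\{0\}$. After rescaling $x'$ by an element of $\Hom(\Cl(W),\K^*)$, we have $\nu_0(x'_w)=0$ for all $w$.

Consider the graded endomorphism $x_w\mapsto\ini x'_w$ of $\C[x_w]$. In case (ii) of the lemma, its kernel is a prime of height one containing the irreducible reduction $\bar f'$ of the equation. So the kernel is $(\bar f')$. But a graded endomorphism which is not injective is not surjective. It then fails to be surjective, and hence injective, in the degree of some variable. This is impossible, because $\bar f'$ has larger weight than any variable. Thus case (i) holds, and the change of coordinates is invertible over the valuation ring.

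The valuative criterion now gives properness. We have also shown that every rational point of $Q$ defines the same valuation $\nu'_0$, so $Q$ is a point. The second assertion follows by curve selection.
\end{proof}

A proper action of an algebraic group has a geometric quotient which is a separated algebraic space \cite{KM}. So for $G^0\subset H\subset G$ we have a normal moduli space
\[\cM_H=\cU/H,\qquad\dim\cM_H=|\Xi|-n=\dim\T .\]

\section{Involutions}

Suppose that $c$ specializes to $p_\Delta$, and write $F=F_c$. Call a point of $Q$ \emph{generic} if it lies on no rational affine hyperplane. Call a point of a facet generic if it lies on no rational affine hyperplane other than the span of that facet.

Fix $a\in\Xi$, and extend $\chi^a$ to a basis $\chi^a,z_1,\dots,z_d$ of characters. Over the relative interior of $Q_a$, all terms of $F$ except $1$ and $c_a\chi^a$ have positive value. Where also $\nu(F)>0$, Hensel's lemma solves for $c_a\chi^a=-1+F+\cdots$. So every Laurent polynomial has an expansion $\varphi=\sum_{b,\,j\ge0}t_{b,j}z^bF^j$, valid on the whole of this region. For $u$ in the relative interior of $Q_a$, put
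\[\bar\nu_u(\varphi)=\min_b\big(\val t_{b,0}+\langle b,u\rangle\big).\]
This defines a monomial valuation of $\K(Y)$ with $\bar\nu_u(\omega)=0$. The expansion shows the following.
\begin{itemize}
\item[(a)] The value $\bar\nu_u(\varphi)$ is concave in $u$.
\item[(b)] If $\nu$ is as in case (ii) of Lemma~\ref{skel} and $\trop\nu=u$, then $\nu(\varphi)\le\bar\nu_u(\varphi)$.
\item[(c)] If $u$ is generic in $Q_a$, then $\bar\nu_u$ is the only valuation of $\K(Y)$ with tropicalization $u$.
\end{itemize}

\begin{proposition}\label{key}
Let $c,c'\in(\K^*)^\Xi$ specialize to $p_\Delta$ and $p_{\Delta'}$. Suppose that $f_{c'}(x')$ is proportional to $f_c(x)$ for some coordinate system $x'$. Then $c'$ is obtained from $c$ by an element of $T(\K)$ and a permutation of variables of equal degree.
\end{proposition}

\begin{proof}
At a generic point $u\in Q$, each $x'_w$ has a unique term $\lambda_w(u)$ of least value, its \emph{leading term}. We say that a leading term is a variable if it is a scalar multiple of one. Let $r(u)$ be the number of leading terms that are not variables. Among all coordinate systems satisfying the hypothesis, choose one for which the minimum of $r$ is smallest. We may permute the $x'_w$ within each degree, changing $c'$ and $\Delta'$ accordingly.

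We claim that at every generic point the leading terms are distinct variables. Suppose not. In Steps 1--4 we construct a coordinate system with smaller $r$.

Put $\rho(u)=\trop'\nu_u$. By \eqref{same} and Lemma~\ref{skel}, $\rho(Q)\subset Q'$. Each $\nu_u(x'_w)$ is a concave piecewise linear function of the lift $\tilde u$.

\medskip\noindent\emph{Step 1: $\rho(Q)$ lies in one facet of $Q'$.}
Choose a degree of smallest weight in which the leading terms fail to be distinct variables at some generic point $u_0$. In any degree of smaller weight, $\sum\nu_u(x'_w)-\sum\tilde u_w$ is continuous on $Q$ and locally constant on a dense open set. Being piecewise linear, it is constant. Concave functions with affine sum are affine. After a permutation we may therefore assume that, in these degrees, $\lambda_w$ is a fixed multiple of $x_w$ throughout the interior of $Q$.

In the chosen degree, either two leading terms at $u_0$ are the same variable, or some $\lambda_{w_1}(u_0)$ is a multiple of a monomial $\mu_1(x)$ in variables of smaller weight. In both cases some character $\chi'^{\,b}$ with $b\in R$ has constant initial form. In the first case it is a ratio of two of the $x'_w$, and in the second it is $\mu_1(x')/x'_{w_1}$.

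So $\nu_{u_0}$ is in case (ii) of Lemma~\ref{skel} for $F'$. All initial forms at a generic point are monomials, so algebraic independence means independence of values modulo $\Q$. It follows that $\rho(u_0)$ is a generic point of a facet $Q'_{a'}$, with $a'=\pm b$. Now $a'\in\Xi$ is not a root, so $a'=-b$. This excludes the first case, in which $-b$ is also a root. Hence
\[\ell'_{a'}(\rho(u))=\val c'_{a'}+\nu_u(x'_{w_1})-\nu_u(\mu_1(x')).\]
This function is concave, is nonnegative on $Q$, and vanishes at the interior point $u_0$. So it vanishes identically.

Thus every generic $u$ is in case (ii), and $\rho(u)$ is generic in $Q'_{a'}$. A multiplicative relation among the leading terms has degree zero. So, ignoring scalars, these relations form a group of rank one.

\medskip\noindent\emph{Step 2: the leading terms are constant, and omit one variable.}
Take lifts $\tilde u_1,\tilde u_2$ of two generic points, with midpoint $\tilde u$. Put $\tilde u_i'=(\nu_{u_i}(x'_w))_w$, and let $\tilde u'$ be the midpoint of these two vectors. It lies over a point $u'$ in the relative interior of $Q'_{a'}$. By (a) and (b), applied to $F'$,
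\[\bar\nu'_{u'}(x_w)\ge\tfrac12\big(\bar\nu'_{u'_1}(x_w)+\bar\nu'_{u'_2}(x_w)\big)\ge\tilde u_w\qquad\text{for all }w .\]
Hence $\bar\nu'_{u'}\ge\nu_u$ on all homogeneous polynomials. In particular
\[\nu_u(x'_w)\le\tilde u'_w=\tfrac12\big(\nu_{u_1}(x'_w)+\nu_{u_2}(x'_w)\big).\]
Together with concavity, this shows that $\nu_u(x'_w)$ is affine. So $\lambda_w$ and $r$ are constant in the interior of $Q$, and $r\ge1$.

Choose $w_0$ of largest weight such that $\lambda_{w_0}$ is not a variable. A variable of weight $|w_0|$ can occur in a leading term only by being that term. So each leading term of this weight which is not a variable leaves a variable of its own degree absent from all the $\lambda_w$. By the rank statement in Step 1, only one variable can be absent. We conclude:
\begin{itemize}
\item some variable $y=x_v$, of the same degree as $x_{w_0}$, occurs in no $\lambda_w$;
\item $\lambda_{w_0}$ is a multiple of a monomial $\mu=y\chi^m$, with $m\in R$;
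\item every other $\lambda_w$ with $|w|\ge|v|$ is a variable.
\end{itemize}
In particular, $\rho$ is constant along lines parallel to $v$. Note also that $x'_w$ does not involve $y$ if $|w|<|v|$.

\medskip\noindent\emph{Step 3: the shape of $f_c$.}
Fix $a\in\Xi$. At a generic point of $Q_a$ we can write
\[x'_w=\lambda_w\big(p_w(c_a\chi^a)+\text{terms of positive value}\big),\]
where $p_w$ is a complex polynomial with $p_w(0)=1$. If $p_w\ne1$, then $\lambda_w\chi^{ja}$ is a polynomial for some $j\ge1$, and therefore so is $\lambda_w\chi^a$. By \eqref{root}, $p_w=1$ whenever $\lambda_w$ is a variable. We claim that
\begin{equation}\label{cancel}
\langle a,v\rangle\ge0\quad\Longrightarrow\quad p_{w_0}(-1)=0 .
\end{equation}

For $u$ generic in a facet of $Q$, put $h(u)=\trop'\bar\nu_u$. By \eqref{same} and part 2 of Lemma~\ref{skel}, $h(u)$ is generic in a facet of $Q'$. By (c), $\bar\nu_u=\bar\nu'_{h(u)}$. So \emph{$h$ is injective}. On a facet where no $p_w(-1)$ vanishes, we have $h=\rho$. This is the case when $\langle a,v\rangle<0$: no $\lambda_w$ is divisible by $y$, so all $p_w=1$.

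Suppose that $\langle a,v\rangle>0$ and $p_{w_0}(-1)\ne0$. For $|w|<|v|$ we have $p_w=1$, because $x'_w$ does not involve $y$. So $h=\rho$ on $Q_a$. The line parallel to $v$ through a generic point of $Q_a$ meets $\partial Q$ again at a generic point of a facet $Q_b$ with $\langle b,v\rangle<0$. The two points have the same image under $h$, which is a contradiction.

Suppose that $\langle a,v\rangle=0$ and $p_{w_0}(-1)\ne0$. Let $I$ be the intersection of $Q_a$ with the line parallel to $v$ through a generic point. Lift $I$ by varying only $\tilde u_v$, so that each $\lambda_w$ has constant value along it. All but countably many points of $I$ are generic in $Q_a$.

Each endpoint of $I$ lies in the relative interior of a face $Q_a\cap Q_b$ of codimension two. Near that endpoint, the equation $F=0$ gives
\[\sigma(u):=\bar\nu_u(1+c_a\chi^a)=\ell_b(u),\]
which tends linearly to zero. For $|w|\ge|v|$ we have $\bar\nu_u(x'_w)=\nu_u(\lambda_w)$. For $|w|<|v|$, the terms of positive value above do not involve $y$, so their values are constant along $I$. Hence, near either endpoint,
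\[\bar\nu_u(x'_w)=\nu_u(\lambda_w)+k_w\sigma(u),\]
where $k_w$ is the order of $p_w$ at $-1$. Two generic points, one near each end of $I$ and with the same $\sigma$, then have the same image under $h$. This contradiction proves \eqref{cancel}.

By \eqref{cancel}, $\mu\chi^a$ is a monomial of the same degree as $y$ whenever $\langle a,v\rangle\ge0$. If $\langle a,v\rangle>0$, this monomial must be $y$, so $a=-m$. Some $a\in\Xi$ has $\langle a,v\rangle>0$, so $-m\in\Xi$. Therefore
\[f_c=\frac\xi\mu\,(c_{-m}y+E)+B,\qquad E=\mu\Big(1+\sum_{\langle a,v\rangle=0}c_a\chi^a\Big),\]
where $E$ and $B$ are polynomials that do not involve $y$. Since $\xi/\mu$ is $y$ times a monomial free of $y$, the polynomial $f_c$ is fixed by the degree-preserving involution
\[\iota:\ y\longmapsto-y-E/c_{-m}.\]

\medskip\noindent\emph{Step 4: $\iota$ lowers $r$.}
The polynomials $\iota(x'_w)$ form another coordinate system satisfying the hypothesis. Take a generic point $u$ of $Q_{-m}$. Then $\iota$ preserves $\nu_u$, and to leading order it sends $y$ to $-y-\mu/c_{-m}$.

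On this facet $p_w=1$ for $w\neq w_0$. So $\iota(x'_w)$ still has the unique leading term $\lambda_w$, which is free of $y$. The polynomial $p_{w_0}$ has degree at most one and vanishes at $-1$. So $x'_{w_0}$ is, to leading order, a multiple of $\mu+c_{-m}y$, and $\iota(x'_{w_0})$ has a multiple of $y$ as its unique leading term. These leading terms persist at nearby generic points of $Q$. There the new system has only $r-1$ leading terms that are not variables. This contradicts our choice and proves the claim.

\medskip\noindent\emph{Step 5: conclusion.}
The leading terms are distinct variables on an open subset of $Q$. Choose a rational point of that subset in the interior of $Q$, and move it to the origin by rescaling the $x_w$. After permuting and rescaling the $x'_w$, we have
\[x'_w=x_w\Big(1+\sum t_m\chi^m\Big),\qquad \val t_m>0,\qquad\val c_a>0,\]
where the sum is over the roots belonging to $w$. Reducing modulo the maximal ideal shows that $\val c'_a>0$ as well.

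The coefficient of $\xi\chi^m$ in $f_{c'}(x')$ vanishes for each $m\in R$. It equals $t_m$ plus terms divisible by some $t_{m'}t_{m''}$ or some $c'_at_{m'}$. Considering a $t_m$ of least valuation shows that all $t_m$ are zero. So $x'=x$ and $c'=c$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $P$ be any reflexive polyhedron of dimension $n\ge3$, and let $G^0\subset H\subset\Aut(W)$. The limit points have analytic neighborhoods $U_\Delta\subset S_\Delta$ with the following properties, where $U_\Delta^*=U_\Delta\cap\T$.
\begin{enumerate}
\item For every $c\in U_\Delta^*$, the hypersurface $Y_c$ is nondegenerate and the monomial-divisor mirror map $H^{1,1}_{\rm toric}(X)\to H^{d-1,1}_{\rm poly}(Y_c)$ is an isomorphism.
\item Points $c\in U^*_\Delta$ and $c'\in U^*_{\Delta'}$ have the same image in $\cM_H$ if and only if $c'\in\Gamma_H\,c$.
\item The map $U_\Delta^*/(\Gamma_H\cap\Aut\Delta)\to\cM_H$ is an open embedding. Fans in different $\Gamma_H$-orbits have disjoint images.
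\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Lemma~\ref{etale}, on taking $U_\Delta\subset S^\circ_\Delta$.

The pairs $(c,c')\in\T\times\T$ with $Y_{c'}\in H\,Y_c$ and $c'\notin\Gamma_Hc$ form a constructible set. If its closure contained $(p_\Delta,p_{\Delta'})$, curve selection would give a $\K$-point of this set specializing to $(p_\Delta,p_{\Delta'})$. Since $H=G^0\Gamma_H$, we may apply an element of $\Gamma_H$ and assume that the two hypersurfaces are equivalent under $G^0(\K)$. This contradicts Proposition~\ref{key}, and proves part 2.

The points $p_\Delta$ are distinct points of the toric variety of the secondary fan. We may therefore choose the $U_\Delta$ disjoint and permuted by the symmetries of $P$. The map in part 3 is then injective, and the images are disjoint as stated. An injective holomorphic map between normal spaces of the same dimension is an open embedding.
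\end{proof}

\section{Polarizations}

Let $G^\tau\subset G$ be the subgroup acting trivially on $\Cl(W)\otimes\Q$. Put $\Lambda=\Gamma_{G^\tau}$ and $\cM=\cM_{G^\tau}$. The group $\Lambda$ consists of all symmetries of $P$ that act trivially on $(\Z^\Upsilon/N)\otimes\Q$, since such a symmetry fixes an ample class and so preserves $\Delta^\circ$. We now show that $\cM$ classifies abstract varieties.

\begin{lemma}\label{extend}
Let $Y,Y'\in\cU$. An isomorphism $\varphi:Y\to Y'$ that preserves the numerical class of every toric divisor $D_w$ extends to an element of $G^\tau$.
\end{lemma}

\begin{proof}
We may assume that $Y$ and $Y'$ are nondegenerate. Since $n\ge3$, the map $H_1(Y\cap T,\Z)\to H_1(T,\Z)$ is an isomorphism \cite{Oka}. So the units on $Y\cap T$ are multiples of characters, and the Kummer sequence shows that $\Pic(Y\cap T)$ is torsion-free. The divisors $D_w\cap Y$ are nonempty and reduced. By the localization sequence, $\Cl(W)\to\Cl(Y)$ is therefore injective with torsion-free cokernel. Numerically trivial classes on $Y$ are torsion, because $H^1(\cO_Y)=0$. Hence $\varphi^*$ induces an automorphism of $\Cl(W)$ that is trivial modulo torsion.

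If $D$ is numerically equivalent to $D_w$, then $H^j(W,\cO(-D))=0$ for all $j$. Indeed, pass to the toric cover given by the lattice spanned by $\Upsilon$. There $D$ becomes linearly equivalent to $D_w$, and $\cO\to\cO_{D_w}$ is an isomorphism on cohomology. The cohomology on $W$ is a direct summand of that on the cover. By Serre duality $\cO(D+K_W)$ has no cohomology either, so $H^0(W,D)\to H^0(Y,D)$ is bijective.

Over a variety with only constant units, a torsor under $\Hom(\Cl(W),\C^*)$ is determined by the associated homomorphism from $\Cl(W)$ to the Picard group. Apply this over the part of $Y$ in the smooth locus of $W$. It shows that $\varphi$ lifts to an isomorphism between the rings $\bigoplus_{D\in\Cl(W)}H^0(\,\cdot\,,D)$ of $Y'$ and $Y$. By the previous paragraph, this isomorphism and its inverse send each variable to a unique homogeneous polynomial. We obtain an automorphism of the coordinate ring which preserves degrees modulo torsion. It preserves the section ring of a sufficiently divisible ample class, and so defines the required element of $G^\tau$.
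\end{proof}

\begin{theorem}\label{abstract}
Let $n\ge4$. There is a locally finite union of proper linear sections of the ample cone of $W$ such that the following holds for every ample $L$ outside it. Two members of $\cU$ are isomorphic as $L$-polarized varieties if and only if they have the same image in $\cM$. In particular, for $c\in U^*_\Delta$ and $c'\in U^*_{\Delta'}$,
\[(Y_c,L)\cong(Y_{c'},L)\quad\Longleftrightarrow\quad c'\in\Lambda c .\]
\end{theorem}

\begin{proof}
Parallel transport identifies the lattices $H^2(Y,\Z)/\text{torsion}$ of the nondegenerate hypersurfaces, compatibly with the toric classes. An isomorphism between two of them gives a lattice automorphism preserving the form $x\mapsto x^d$. If it fixes $L$, it preserves the quadratic form
\[x\longmapsto 2(x\cdot L^{d-1})^2/L^d-x^2\cdot L^{d-2}.\]
This form is positive definite by the Hodge index theorem, since $h^{2,0}(Y)=0$. For $L$ in a compact subset of the ample cone, these forms are uniformly comparable. So only finitely many of our lattice automorphisms fix a point of that subset. Exclude the fixed subspaces of those that do not fix every toric class, and apply Lemma~\ref{extend} and Theorem~\ref{main}.
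\end{proof}

\section{The mirror map}

In \cite[\S5]{AGM}, a neighborhood of the large radius limit in the toric K\"ahler moduli space is a neighborhood of $p_\Delta$ in $S_\Delta$, divided by the group $\Aut(X)_{\rm toric}$ of automorphisms of $X$ induced by $\Aut(V)$. This is exactly the quotient which Theorem~\ref{main} produces for $H=G^\tau$. Put $\Lambda_\Delta=\Lambda\cap\Aut(\Delta)$.

\begin{lemma}\label{aut}
For general $X$, the groups $\Aut(X)_{\rm toric}$ and $\Lambda_\Delta$ have the same image in ${\rm GL}(A\otimes\Q)$.
\end{lemma}

\begin{proof}
The simplified moduli space of the hypersurfaces $X_b\subset V$ is $(\Z^\Upsilon/N)\otimes\C^*$, and $\Lambda$ is the group of symmetries of $P$ that act trivially on it. Apply Theorem~\ref{main} with $P$ and $P^\circ$ exchanged. It allows us to take $X=X_b$, with $b$ general and near the limit point of $\Delta^\circ$.

An element of $\Lambda_\Delta$ fixes $b$, so it preserves $X$ after a torus translation. Conversely, suppose that $g\gamma$ preserves $X$, with $g\in\Aut^0(V)$ and $\gamma\in\Aut(\Delta)$. By part 2 of the theorem, $\gamma b=\gamma_0b$ for some $\gamma_0\in\Aut^0(V)\cap\Aut(\Delta)$. Since $b$ is general, $\gamma_0^{-1}\gamma\in\Lambda_\Delta$. Both $g$ and $\gamma_0$ act trivially on $A$.
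\end{proof}

We recall the formula for the mirror map \cite[\S6.3]{CK}. Let $\beta$ run over the integral relations $\sum\beta_aa=0$ that are nonnegative on $\cpl(\Delta)$, and put
\[\varpi(c,s)=\sum_\beta\frac{\Gamma\big(1+\sum_a(\beta_a+s_a)\big)}{\prod_a\Gamma(1+\beta_a+s_a)}\,(-c)^\beta,\qquad
g_a=\frac{\partial\log\varpi}{\partial s_a}\Big|_{s=0}.\]
The K\"ahler coordinates are $q_a=-c_ae^{g_a}$. The coefficients of $\varpi$ and of its first derivatives at $s=0$ are bounded by multinomial coefficients. So the $g_a$ are holomorphic near $p_\Delta$, and they vanish there.

Hence $c\mapsto q$ is an automorphism of the germ $(S_\Delta,p_\Delta)$ that commutes with $\Aut(\Delta)$. Its differential at $p_\Delta$ is that of translation by $(-1,\dots,-1)\in\T$. In the language of \cite{AGM}, this is the monomial-divisor mirror map up to signs. The \emph{mirror map} is $q\mapsto[Y_{c(q)}]$.

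\begin{theorem}\label{mirror}
Let $P$ be any reflexive polyhedron of dimension $n\ge3$, and let $X$ be general. There is a normal Hausdorff analytic space $\overline\cM$, containing $\cM=\cU/G^\tau$ as a dense open subset, with the following property. The mirror map extends to an open embedding into $\overline\cM$ of a neighborhood of the large radius limit point in the toric K\"ahler moduli space of $X$. Its differential at that point is the monomial-divisor mirror map up to signs.

If $G^\tau$ is replaced by $\Aut(W)$, the local degree of the mirror map is the index of the image of $\Lambda_\Delta$ in the image of $\Aut(\Delta)\cap\Aut(\Delta^\circ)$ in ${\rm GL}(A\otimes\Q)$.
\end{theorem}

\begin{proof}
Glue $U_\Delta/\Lambda_\Delta$ to $\cM$ along the open embedding of Theorem~\ref{main}. By the second assertion of Proposition~\ref{proper}, the graph of the gluing is closed, so the result $\overline\cM$ is Hausdorff. By Lemma~\ref{aut}, the map $q\mapsto c(q)$ identifies the germ of the K\"ahler moduli space with the germ of $U_\Delta/\Lambda_\Delta$ at the limit point. The last assertion follows from part 3 of Theorem~\ref{main} with $H=G$.
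\end{proof}

Conjecture~1 of \cite{AGM} is stated for the full group $\Aut(W)$, and in that form it is false. Take $V=(\PP^1)^n$, so that $P$ is a cube and $Y_c$ has the equation
\[1+\sum_{i=1}^n(z_i+c_i/z_i)=0 .\]
A nonzero linear function is nonzero on at least four vertices of the cube. So no two of the $D_w$ are numerically equivalent, and $\Lambda$ is trivial. By Lemma~\ref{aut}, no quotient is taken on the K\"ahler side. The conjecture allows the fan of $W$ to be the barycentric subdivision of the cube. Permutations of the $z_i$ are then automorphisms of $W$, and they permute the $c_i$. So the mirror map is generically at least $n!$-to-one near the limit.

The assertion of the conjecture about conformal field theories lies outside the scope of this note. Its Hodge-theoretic counterpart is the subject of \cite{Giv,Iri}. Two geometric questions also remain. We have not shown that the embedding persists on the whole domain of convergence of the K\"ahler expansion, nor that $\overline\cM$ is an open subset of an algebraic compactification of $\cM$.

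\begin{thebibliography}{99}\small
\bibitem{AGM} P. S. Aspinwall, B. R. Greene and D. R. Morrison, \emph{The monomial-divisor mirror map}, Internat. Math. Res. Notices (1993), 319--337.
\bibitem{Bat} V. V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994), 493--535.
\bibitem{Cox} D. A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50; erratum, 23 (2014), 393--398.
\bibitem{CK} D. A. Cox and S. Katz, \emph{Mirror Symmetry and Algebraic Geometry}, Amer. Math. Soc., 1999.
\bibitem{GHHPS} S. Ganatra, A. Hanlon, J. Hicks, D. Pomerleano and N. Sheridan, \emph{Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.
\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
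\bibitem{Giv} A. Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998, 141--175.
\bibitem{Iri} H. Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011), 2909--2958.
\bibitem{KM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997), 193--213.
\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, Progr. Math. 244, Birkh\"auser, 2006, 321--385.
\bibitem{Luna} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.
\bibitem{Mav} A. R. Mavlyutov, \emph{On the chiral ring of Calabi--Yau hypersurfaces in toric varieties}, Compositio Math. 138 (2003), 289--336.
\bibitem{MN} M. Musta\c t\u a and J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015), 365--404.
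\bibitem{Oka} M. Oka, \emph{On the topology of the Newton boundary II}, J. Math. Soc. Japan 32 (1980), 65--92.
\end{thebibliography}
\end{document}
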